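\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[body={15cm,21.5cm},centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\title{Uniqueness of the fold in the one-dimensional model for d-cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An inextensible sheet that is pressed to a depth $h\in(0,1)$ into a hollow cylinder can be described by a closed curve in a spherical cap, whose energy is the integral of the squared geodesic curvature. We study this obstacle problem without assuming that $h$ is small. We show that an embedded local minimizer either leaves the cylinder along exactly one fold, or touches it only in two opposite points. For every $h$, there is at most one local minimizer of the first kind, up to symmetries. It follows that the global minimizer is unique for $h\le 0.28$. We also show that the $\Gamma$-limit for $h\to0$ has only one local minimizer, up to rotations.
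\end{abstract}

\maketitle

\section{Introduction}

A thin circular sheet that rests on a hollow cylinder and is pushed down at its center forms a so-called d-cone. In experiments, it stays in contact with the rim along one arc and detaches in one fold. Cerda and Mahadevan \cite{CM98,CM05} explained this by formal and numerical arguments. They treated the sheet as an exact cone, which is determined by a curve on the unit sphere.

The bending energy of this curve is the leading coefficient in the energy of a thin sheet with conical boundary values and pinned center \cite{BKN,MO}. Figalli and Mooney \cite{FM} obtained it as a $\Gamma$-limit for vanishing thickness. For clamped sheets with a free center, the scaling of the energy has recently been established in \cite{CD}. Here we are only concerned with the problem for curves.

The rigorous results on its minimizers that we know of are restricted to small indentations $h$. Olbermann \cite{O} derived the $\Gamma$-limit for $h\to 0$, and showed that its local minimizers consist of finitely many folds of an explicit form. The number of folds was left open. Figalli and Mooney \cite[Proposition 3.5 and Theorem 1.3]{FM} determined the \emph{global} minimizers of the limit functional by comparing energies: they have one fold, of opening angle between $2.42$ and $2.43$. By compactness, they deduced that global minimizers of the nonlinear problem have one fold if $h$ is below some non-explicit threshold. Their theorem does not assert uniqueness for $h>0$, and it does not apply to local minimizers.

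We go beyond these results in three ways. First, we treat embedded \emph{local} minimizers of the nonlinear problem for \emph{every} $h\in(0,1)$. Unless they touch the rim only in two opposite points, they have one fold and are \emph{unique}. Second, we deduce that the global minimizer is unique in the explicit range $0<h\le0.28$. Third, we show that among all the configurations listed in \cite[Theorem 3]{O}, only one is a local minimizer of the limit functional.

Some of our tools are well known. The conserved vector $J$ below and the integration of the elastica equation on the sphere go back to Langer and Singer \cite{LS}; see \cite{GM,GMV} for the setting of conical sheets. The regularity proof follows \cite[Lemma 3.1]{FM}. That the curvature is the same at all contact points was observed for the limit problem in \cite{O}. We also use Jacobi's conjugate point argument. The main new steps are the sign conditions in Lemmas \ref{lem:mono} and \ref{lem:det}, and the competitor in Lemma \ref{lem:one}.

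The paper is organized as follows. Section \ref{sec:model} contains the main theorem and its application to global minimizers. In Section \ref{sec:shape} we determine the shape of an individual fold, in Section \ref{sec:multi} we rule out multiple folds, and in Section \ref{sec:unique} we prove uniqueness. Section \ref{sec:limit} deals with the limit functional.

\medskip
\noindent{\bf Notation.} We write $S^1=\R/2\pi\Z$, $e_z=(0,0,1)$, and $\wedge$ for the vector product. For a unit speed curve $\gamma$ in $S^2$, we set $T=\gamma'$, $N=\gamma\wedge T$, $\kappa=T'\cdot N$ and $z=\gamma\cdot e_z$. Thus $T'=\kappa N-\gamma$ and $N'=-\kappa T$. The complete elliptic integrals $K,E$ and the Jacobi functions $\cn,\dn$ are taken with parameter $m$, the square of the modulus.

\section{The model and the main result}
\label{sec:model}

For $h\in(0,1)$ and $\gamma\in W^{2,2}(S^1;\R^3)$, let
\[
\E_h(\gamma)=\begin{cases}\int_{S^1}|\gamma''+\gamma|^2\,\d s=\int_{S^1}\kappa^2\,\d s&\text{if }|\gamma|=|\gamma'|=1\text{ and }\gamma\cdot e_z\ge h,\\ +\infty&\text{else.}\end{cases}
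\]
Local minimality refers to the $W^{2,2}$ norm, and \emph{embedded} means injective. The \emph{symmetries} of the problem are the rotations about $e_z$ and the changes of parameter $s\mapsto s_0\pm s$.

We call $S^2\cap\{z\geq h\}$ the \emph{cap} and its boundary the \emph{rim}. The radius and the geodesic curvature of the rim are
\[
r=\sqrt{1-h^2},\qquad \kappa_0=h/r .
\]
The \emph{contact set} of $\gamma$ is $\Sigma=\{s:z(s)=h\}$. A \emph{fold} is a connected component of $S^1\setminus\Sigma$, or the corresponding arc of $\gamma$.

\begin{theorem}\label{thm:main}
Let $h\in(0,1)$, and let $\gamma$ be an embedded local minimizer of $\E_h$. Then one of the following holds.
\begin{itemize}
\item[(i)] $\gamma$ has exactly one fold. It is symmetric with respect to a vertical plane and subtends an angle of at most $\pi$.
\item[(ii)] $\gamma$ touches the rim in exactly two points, which are opposite on the rim, and $\E_h(\gamma)\ge 8\pi/(\pi-\arccos h)$.
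\end{itemize}
For every $h\in(0,1)$ there is, up to symmetries, at most one embedded local minimizer of type (i).
\end{theorem}

\begin{corollary}\label{cor:global}
For $0<h\le 7/25$, the functional $\E_h$ has exactly one global minimizer up to symmetries. It is embedded and of type (i).
\end{corollary}

To deduce the corollary, we use the following case of a theorem of Miura \cite[Theorem 1.1]{Mi}. Its planar version is due to M\"uller and Rupp \cite{MR}.

\begin{theorem}\label{thm:miura}
A closed unit speed $W^{2,2}$ curve in $\R^3$ of length $L$ that is not embedded satisfies $L\int|\gamma''|^2\,\d s\ge 4\varpi^*$, where $\varpi^*=28.109\ldots$
\end{theorem}

\begin{proof}[Proof of Corollary \ref{cor:global}]
Since $|\gamma''|^2=1+\kappa^2$, non-embedded curves have $\E_h>11.6$ by Theorem \ref{thm:miura}. In case (ii) we have $\E_h\ge12$ for $h\le1/2$. By the direct method and Theorem \ref{thm:main}, it suffices to find one curve with $\E_{7/25}<11.3$. Such a curve is admissible for all smaller $h$ as well.

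Let $h=7/25$, $r=24/25$, $\rho=\operatorname{arccot}2$ and $d=\arccos h-\rho$. Then $\cos d=38/(25\sqrt5)$ and $\sin d=41/(25\sqrt5)$. Consider a spherical triangle with vertices $e_z,c_1,c_2$, corresponding angles $\Theta,\alpha_1,\alpha_2$, and sides $\operatorname{dist}(e_z,c_1)=d$, $\operatorname{dist}(c_1,c_2)=2\rho$. By the cotangent formula,
\[
\sin\alpha_1\cot\Theta=\tfrac34\sin d-\cos d\cos\alpha_1,\qquad
\sin\alpha_1\cot\alpha_2=\tfrac45\cot d-\tfrac35\cos\alpha_1 .
\]
The circle of radius $\rho$ about $c_1$ touches the rim from inside. Starting at the point of tangency, follow it through the angle $\pi-\alpha_1$. Then follow the circle of radius $\rho$ about $c_2$ through the angle $\alpha_2$, up to the great circle through $c_2$ and $e_z$. Along the second arc the distance to $e_z$ decreases, so both arcs lie in the cap. Their total length is $a=(\pi-\alpha_1+\alpha_2)/\sqrt5$, and $|\kappa|=2$ on them.

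Adding the mirror image and an arc of the rim, we get a closed $C^{1,1}$ curve. Its length is $2\pi$ if $a-r\Theta=\pi/25=0.125\ldots$ Now $a-r\Theta=0.094\ldots$ for $\cos\alpha_1=0$, and $a-r\Theta=0.133\ldots$ for $\cos\alpha_1=1/3$. Hence some intermediate $\alpha_1$ gives length $2\pi$. For this value, $\cot\Theta>0.323$, so that $\Theta<1.26$ and $a<1.34$. The energy is at most $8a+2\pi\kappa_0^2<11.3$.
\end{proof}

\begin{rem}
Some bound on $h$ is necessary in Corollary \ref{cor:global}. Admissible curves satisfy $|\gamma-he_z|\le r$, whence $2\pi=-\int\gamma''\cdot(\gamma-he_z)\le r\sqrt{2\pi}\,\|\gamma''\|_{L^2}$. For $h=\sqrt3/2$, this shows that the global minimizer is the doubly covered rim. We do not claim that $7/25$ is optimal. Nor do we decide for which larger $h$ the cases (i) and (ii) occur.
\end{rem}

\section{The shape of a fold}
\label{sec:shape}

In Lemmas \ref{lem:EL}, \ref{lem:fold}, \ref{lem:standard} and \ref{lem:one}, $\gamma$ is an embedded local minimizer of $\E_h$. We orient it so that $N$ points into the region of the cap that it encloses. Let $e_r$ be the horizontal radial unit vector. Then on $\Sigma$,
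\[
\gamma=re_r+he_z,\qquad T=e_z\wedge e_r,\qquad N=-he_r+re_z,\qquad \kappa_0\gamma+N=e_z/r .
\]
Reparametrization by arc length is continuous in $W^{2,2}$. Hence we may use as competitors all nearby regular curves of length $2\pi$ in the cap.

We will use two standard facts on simple closed curves in the cap with this orientation. By the Gauss--Bonnet theorem, $0<\int\kappa\,\d s<2\pi$. If $\kappa\ge0$, then the curve bounds a convex set, and its length is at most $2\pi r$.

For $\sigma\in\R$ we write
\[
\Lambda=1+\sigma,\qquad b=\frac{\kappa^2}2+\sigma,\qquad \F=\int\Big(\frac{\kappa^2}2-\sigma\Big)\d s,\qquad J=\kappa\gamma+\kappa'T-bN .
\]

\begin{lemma}\label{lem:EL}
The curvature $\kappa$ is Lipschitz. There are $\sigma\in\R$ and a non-zero measure $\nu\ge0$ supported in $\Sigma$ such that
\begin{equation}\label{eq:EL}
\kappa''+(b+1)\kappa=\nu,\qquad J'=T\nu .
\end{equation}
Moreover, $J_z:=J\cdot e_z$ is constant, and $\kappa$ equals a constant $\kappa_1\ge\kappa_0$ on $\Sigma$.
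\end{lemma}

\begin{proof}
For $Y\in W^{2,2}(S^1;\R^3)$, let $\bar Y=Y-(Y\cdot\gamma)\gamma$. The derivative of $\F$ along $(\gamma+tY)/|\gamma+tY|$ at $t=0$ is
\begin{equation}\label{eq:var}
\delta\F(Y)=\int\kappa N\cdot(\bar Y''+\bar Y)-(\kappa^2+b)\,T\cdot\bar Y'\,\d s .
\end{equation}
The derivative of the length is $-\int\kappa N\cdot Y$. There is a fold, since the rim is shorter than $2\pi$. It is not a geodesic, since no great circle lies in the cap or touches the rim from inside. So there is $Y_0$, supported in a fold, that changes the length to first order. We choose $\sigma$ such that $\delta\F(Y_0)=0$.

If $Y\cdot N>0$ on $\Sigma$, we restore the length with a multiple of $Y_0$ and obtain admissible curves for small $t>0$. Thus $\delta\F(Y)\geq0$. By the Riesz theorem, $\delta\F(Y)=\int Y\cdot N\,\d\nu$ with a measure $\nu\ge0$ on $\Sigma$. Now \eqref{eq:var} gives $|\int\kappa N\cdot Y''|\le c\|Y\|_{C^1}$, so $\kappa N$ is of bounded variation and hence bounded. Then the same estimate holds with $\|Y\|_{W^{1,1}}$, so $\kappa$ is Lipschitz. Taking $Y=\varphi N$ gives the first equation in \eqref{eq:EL}, and the second follows by differentiation.

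The curve is too long to be convex, and $\int\kappa>0$. Hence $\kappa$ has a zero. If $\nu=0$, then $\kappa$ is odd about this zero by \eqref{eq:EL}, contradicting $\int\kappa>0$.

Since $T\cdot e_z=0$ on $\Sigma$, $J_z$ is constant. On $\Sigma$ we have $0\le z''=r(\kappa-\kappa_0)$ and $J_z=h\kappa-r\kappa^2/2-r\sigma$. The last expression is strictly decreasing for $\kappa\ge\kappa_0$, so $\kappa$ is constant on $\Sigma$.
\end{proof}

By an \emph{elastica} we mean a solution of \eqref{eq:EL} with $\nu=0$. Along an elastica, $J$ is constant. With
\[
M=|J|,\qquad H=M^2-\sigma^2,\qquad P=\sqrt{H+\Lambda^2},
\]
we have
\begin{equation}\label{eq:first}
\kappa'^2=M^2-\kappa^2-b^2=H-\Lambda\kappa^2-\tfrac14\kappa^4=P^2-(b+1)^2 .
\end{equation}
Suppose an arc of an elastica is varied so that its initial frame $(\gamma,T,N)$ is fixed and its final frame has angular velocity $\Omega$. Integrating by parts in \eqref{eq:var}, we get
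\begin{equation}\label{eq:bdry}
\delta\F=\big[\kappa\,\bar Y'\cdot N-\kappa'\,\bar Y\cdot N-b\,\bar Y\cdot T\big]=J\cdot\Omega .
\end{equation}

By \eqref{eq:EL}, $\int T\,\d\nu=0$. So $\Sigma$ has at least two points, and each fold has distinct endpoints. By the Jordan curve theorem, the fold and the positively oriented arc of the rim between its endpoints bound a region that does not meet $\gamma$. We call this region the \emph{pocket}. Different folds have disjoint pockets, and the open arc contains no contact point.

Let $2\Theta$ be the angle of this arc. Let $e_1$ be the value of $e_r$ at its midpoint, and $e_2=e_z\wedge e_1$. We parametrize the fold over $(0,2l)$ and set $q=\kappa'(0+)$. With $b_1=\kappa_1^2/2+\sigma$, we have at $s=0+$
\begin{equation}\label{eq:Jrim}
J=J_re_r+qT+J_ze_z,\qquad J_r=r\kappa_1+hb_1,\qquad J_z=h\kappa_1-rb_1 .
\end{equation}
The numbers $\sigma,\kappa_1,J_r,J_z$ are common to all folds, while $q$, $M$ and $\Theta$ may depend on the fold.

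\begin{lemma}\label{lem:fold}
Every fold is symmetric with respect to $e_2^\perp$, and $\Theta\le\pi/2$. On the fold,
\begin{equation}\label{eq:R}
J=Re_1+J_ze_z,\qquad (J_r,q)=R(\cos\Theta,\sin\Theta),\qquad R\ne0 .
\end{equation}
If $q>0$, then $H>0$ and $\kappa$ has a critical point in $(0,l)$. Either case (ii) of Theorem \ref{thm:main} holds, or $q>0$ for all folds.
\end{lemma}

\begin{proof}
\emph{Step 1: symmetry.} By \eqref{eq:first}, $\kappa'(2l-)=\pm q$. If the sign is $+$, then \eqref{eq:Jrim} holds at both ends. The horizontal part of $J$ is then invariant under a rotation by $2\Theta\in(0,2\pi)$, so $q=0$. Thus $\kappa'(2l-)=-q$ in any case, and $\kappa$ is even about $l$.

It follows that the fold is symmetric under the reflection in $T(l)^\perp$. This reflection exchanges the endpoints, and it fixes $e_z=h\gamma(0)+rN(0)$ and $J$. Hence $T(l)^\perp=e_2^\perp$, which gives the two identities in \eqref{eq:R}. Since $\gamma$ is embedded, $y:=\gamma\cdot e_2$ is negative on $[0,l)$, and so $T(l)=e_2$. If $\Theta>\pi/2$, then $T\cdot e_2<0$ on $\Sigma$, contradicting $\int T\,\d\nu=0$.

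\emph{Step 2: $\kappa<\kappa_0$ somewhere on the fold.} Otherwise, the fold and the complementary arc of the rim bound a convex set. Then $0\le N(s)\cdot\gamma(2l-s)=-2y\,N\cdot e_2$, so $y''=\kappa N\cdot e_2-y>0$ on $(0,l)$. As $y'(0)=\cos\Theta\ge0$, we get $y'>0$ there. The function $(\kappa_0\gamma+N)\cdot e_2$ vanishes at $0$ and $l$, and its derivative is $(\kappa_0-\kappa)y'\le0$. So $\kappa\equiv\kappa_0$ and the fold lies on the rim, which is absurd.

In particular $R\neq0$, since $R=0$ would give $\kappa=J\cdot\gamma=\kappa_1z/h\ge\kappa_0$.

\emph{Step 3: folds with $q>0$.} By Step 2, $l$ is not the first critical point of $\kappa$. So $\kappa$ has at least three critical points on the fold, and the fold contains a full period of $\kappa$. Since $(b+1-i\kappa')'=i\kappa(b+1-i\kappa')$, the integral of $\kappa$ over a period lies in $2\pi\Z$. If $H\le0$, then $\kappa>0$ by \eqref{eq:first}. Closing the fold with the complementary arc of the rim, we would get a simple curve with $\int\kappa\geq2\pi$. Hence $H>0$.

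\emph{Step 4: the alternative.} If $\kappa_1=\kappa_0$, then $z''(0)=0$, so $rq=z'''(0+)\ge0$ for every fold. If $\kappa_1>\kappa_0$, then $\Sigma$ is finite, and each atom of $\nu$ is the sum of the values of $q$ for the two adjacent folds. As $q\neq0$ by \eqref{eq:R}, some fold has $q>0$ in both cases. If $J_r\ne0$, then \eqref{eq:R} shows that all $q$ have the sign of $J_r$, so they are all positive. If $J_r=0$, then all folds have $\Theta=\pi/2$. Either there is just one, or $\gamma$ touches the rim exactly in two opposite points.

It remains to bound the energy in the last case. A solution of \eqref{eq:EL} with $\nu=0$ and $H>0$ has the form
\begin{equation}\label{eq:cn}
\kappa=\kappa_*\cn\big(\sqrt P(s-s_1)\big),\qquad \kappa_*^2=2(P-\Lambda),\qquad m=\frac{1-\lambda}2,\qquad\lambda:=\frac\Lambda P\in(-1,1).
\end{equation}
Its period is $4\tau$, where $\tau=K/\sqrt P$. The integral of $\kappa^2$ over a period is $16K(E-(1-m)K)/\tau$. Now $J_r=0$ gives $b_1\le-1$, so $\Lambda<0$ and $m>1/2$. The function $K(E-(1-m)K)$ increases with $m$, and it equals $\pi/4$ at $m=1/2$ by Legendre's relation. For a fold with $q>0$ we have $4\tau\le2\pi-2\arccos h$, because the other fold has length at least $2\arccos h$. This gives the bound in (ii).
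\end{proof}

We now describe the candidates for half of a fold. The \emph{azimuth} of a vector $Y\notin\R J$ is its polar angle about the oriented axis $J$. Its differential is
\[
\frac{M\,(Y\wedge\d Y)\cdot J}{M^2|Y|^2-(Y\cdot J)^2}.
\]

\begin{defi}\label{def:arc}
Let $\kappa_1\ge\kappa_0$, $\sigma\in\R$ and $q>0$ be such that $H=q^2+\Lambda\kappa_1^2+\kappa_1^4/4>0$. The \emph{standard arc} with these data is the elastica that starts on the rim with $T=e_z\wedge e_r$, $\kappa=\kappa_1$, $\kappa'=q$, and ends at the first $s=a>0$ with $\kappa=-\kappa_*$. It is not required to stay in the cap.

Let $C=\kappa\gamma+N$. Consider the path $V=t\gamma(s)+N(s)$ from $e_z/r$ to $C(a)$ with the following two parts. On the first, $s=0$ and $t$ runs from $\kappa_0$ to $\kappa_1$. On the second, $t=\kappa(s)$ and $s$ runs from $0$ to $a$. We denote by $\psi$ the continuous azimuth of $V$ with initial value $0$, and by $\Psi$ its final value.
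\end{defi}

In the notation of \eqref{eq:cn}, $s_1\in(0,\tau)$ and $a=s_1+2\tau$. On both parts of the path we have $\d V=\gamma\,\d t$. We set
\[
p=V\cdot J=t\kappa-b,\qquad n=\kappa+tb,\qquad D=(1+t^2)M^2-p^2=(1+t^2)\kappa'^2+n^2 .
\]
On the second part, $n=-\kappa''$ and $D=\kappa'^2+P^2\kappa^2$. Thus $D>0$ throughout, and
\begin{equation}\label{eq:dpsi}
\d\psi=\frac{M\kappa'}{D}\,\d t .
\end{equation}
In particular, $\psi$ is strictly increasing. The azimuth of $C$ has the $2\tau$-periodic derivative $M\kappa'^2/D$. Let $\omega$ be its increase over an interval of length $2\tau$.

\begin{lemma}\label{lem:omega}
We have $\omega\ge\pi-2\tau$. If $\sigma\ge0$, then $\omega<\pi$.
\end{lemma}

\begin{proof}
The azimuth of $C$ minus that of $\gamma$ is the argument of
\[
M^2\gamma\cdot C-(\gamma\cdot J)(C\cdot J)+iM(\gamma\wedge C)\cdot J=\kappa\big(\kappa'^2+b(b+1)\big)-iM\kappa' .
\]
Between consecutive zeros of $\kappa$, this argument changes by $\pi$ modulo $2\pi$. At both zeros $\gamma\perp J$, so the two azimuths of $\gamma$ differ by at most $2\tau$ modulo $2\pi$. Since $\omega>0$, the first claim follows.

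If $\sigma\ge0$, the argument increases by exactly $\pi$ from a maximum of $\kappa$ to the next minimum. The azimuth of $\gamma$ has derivative $-Mb/(\kappa'^2+b^2)$, so it strictly decreases. Hence $\omega<\pi$.
\end{proof}

\begin{lemma}\label{lem:standard}
A fold with $q>0$ consists of a standard arc and its mirror image. It satisfies $\Psi=\pi$ and $P>1$.
\end{lemma}

\begin{proof}
Let $\varphi\in W^{2,2}$ have compact support in the fold. The second variation of $\F$ in the direction $\varphi N$ is $Q(\varphi)=\int\varphi\,\mathcal L\varphi$, understood in the weak sense. Here $\mathcal L$ is the linearization of \eqref{eq:EL}, a fourth order operator with smooth coefficients and leading coefficient $1$. By local minimality, $Q(\varphi)\ge0$ if $\int\kappa\varphi=0$. By rotation invariance, $\mathcal L(T\cdot Y)=0$ for every constant vector $Y$.

We claim that the azimuth of $C$ increases by at most $\pi$ on $[0,l]$. Otherwise, since $J,C(l)\in e_2^\perp$, there is $s_*\in(0,l)$ with $C(s_*)\in e_2^\perp$. Let $\varphi=T\cdot C(s_*)$ on $[s_*,2l-s_*]$, and $\varphi=0$ elsewhere. Then $\varphi$ is odd about $l$, and $\varphi(s_*)=\varphi'(s_*)=0$. Hence $\varphi\in W^{2,2}$, $\int\kappa\varphi=0$ and $Q(\varphi)=0$. So $\varphi$ minimizes $Q$ under the constraint, and $\mathcal L\varphi=c\kappa$ on the fold for some $c\in\R$. Since $\varphi$ vanishes on $(0,s_*)$, we get $c=0$ and then $\varphi\equiv0$. Thus the fold contains a circular arc, which contradicts \eqref{eq:cn}. This proves the claim.

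By Lemma \ref{lem:fold}, $l\ge a$. If $l>a$, then $\pi>l>4\tau$. By Lemma \ref{lem:omega}, the azimuth of $C$ would increase by at least $2\omega>\pi$ on $[0,l]$. Hence $l=a$.

The first part of $V$ is a straight segment, so it contributes less than $\pi$ to $\Psi$. Thus $0<\Psi<2\pi$. Since $e_z$, $C(a)$ and $J$ lie in one plane, $\Psi=\pi$. Finally, $\pi>a>2\tau\ge\pi/\sqrt P$.
\end{proof}

\section{Instability of multiple folds}
\label{sec:multi}

We fix $\kappa_1$ and regard $a$ and $\Psi$ as functions of $(\sigma,M)$. Partial derivatives are denoted by subscripts.

The curvature of a standard arc extends holomorphically to a neighborhood of $[0,2a]$. Let $F$ be a rational function of $\kappa$ such that $F(\kappa(s))$ has poles on $[0,2a]$ only at zeros of $\kappa'$. It is even about each such zero, so the residues vanish. We set $\langle F\rangle=\frac12\int_0^{2a}F\,\d s$, where the path avoids the poles by small detours. If there are no poles, then $\langle F\rangle=\int_0^aF\,\d s$. If $F=Z'$ with $Z$ odd about $a$, then $\langle F\rangle=-Z(0)$.

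Let $\e=n/(\kappa'D)$ on the second part of $V$, and $\e_1=\e(0)$. Let $f(t)=-pn/D$, evaluated at $s=0$. We define
\begin{gather*}
I_j=\Big\langle\frac{\kappa^j}{\kappa'^2}\Big\rangle,\qquad A=I_0+\e_1,\qquad B=-\tfrac12(I_2+\kappa_1^2\e_1),\qquad \delta=\frac{\kappa_1q}{q^2+P^2\kappa_1^2},\\
x=\int_0^a\frac{b+1}P\,\d s,\qquad \ell=a+\delta,\qquad u=\frac1\ell\Big(x+\delta\,\frac{b_1+1}P\Big),\qquad G=\frac\ell2(1-\lambda u).
\end{gather*}
The number $u$ is an average of $(b+1)/P=\lambda+(1-\lambda)\cn^2$. Hence $\lambda<u<1$ and $G>0$.

\begin{lemma}\label{lem:der}
Regard $g=p/\sqrt D$ as a function of $\psi$. Then $g_\psi=Mn/(\kappa'\sqrt D)$, and $g_{\psi\psi}+g=0$ on the first part of $V$. Moreover,
\begin{gather}
M\Psi_M=\int_0^\Psi(g_\psi^2-g^2)\,\d\psi,\label{eq:wirt}\\
\Psi_M=\sigma I_0-\tfrac12I_2+\frac{f(\kappa_0)}q,\qquad \sigma A+B=\sigma I_0-\tfrac12I_2+\frac{f(\kappa_1)}q,\label{eq:PsiM}\\
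a_M=-MI_0,\qquad a_\sigma=\sigma I_0+\tfrac12I_2,\label{eq:a}\\
P^2I_2=-Px-\frac{\kappa_1(b_1+1)}q,\qquad 2HI_0=a+\Lambda I_2-\frac{\kappa_1}q,\label{eq:I}\\
B=\frac{\ell u}{2P},\qquad HA=\sigma\delta+G.\label{eq:AB}
\end{gather}
If $\kappa_1=\kappa_0$, then $\Psi_M=\sigma A+B$ and $\Psi_\sigma=-MA$.
\end{lemma}

\begin{proof}
We write $2a=\int\d\kappa/\kappa'$ as an integral over the image of the above path in the $\kappa$-plane, with $\kappa'$ given by \eqref{eq:first}. We do the same for the second part of $\Psi$. This contour can be kept fixed under small changes of $(\sigma,M)$. So we may differentiate under the integral at fixed $\kappa$ and $t$, where $\partial_M\kappa'=M/\kappa'$ and $\partial_\sigma\kappa'=-b/\kappa'$. This gives \eqref{eq:a}, and
\begin{equation}\label{eq:dens}
\partial_M\frac{M\kappa'}D=\frac{\kappa'^2+M^2}{\kappa'D}-\frac{2M^2(1+t^2)\kappa'}{D^2}=\frac{M^2n^2-p^2\kappa'^2}{\kappa'D^2}.
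\end{equation}
From $\d p=\kappa\,\d t$ we get $\d g=M^2nD^{-3/2}\d t$. With \eqref{eq:dpsi} and \eqref{eq:dens}, this yields the formula for $g_\psi$ and \eqref{eq:wirt}. In particular, $g\in W^{1,2}(0,\Psi)$.

The function $g$ is the tangent of the latitude of $V$ with respect to $J$. On the first part, $V$ stays in the plane $T(0)^\perp$, which does not contain $J$. Hence $g_{\psi\psi}+g=0$ there, and this part contributes $[gg_\psi]/M=(f(\kappa_0)-f(\kappa_1))/q$ to $\Psi_M$.

On the second part we have $p=\kappa^2/2-\sigma$, $n'=(b+1+\kappa^2)\kappa'$ and $D'=2\kappa\kappa'(M^2-p)$. By \eqref{eq:first},
\[
\kappa n(M^2-p)=bD+p\kappa'^2,\qquad M^2n^2+p^2\kappa'^2=(\kappa n-pb)D .
\]
Therefore
\begin{equation}\label{eq:eps}
\e'=\frac1{\kappa'^2}-\frac bD-\frac{2p\kappa'^2}{D^2},\qquad (p\e)'=\frac p{\kappa'^2}+\frac{M^2n^2-p^2\kappa'^2}{D^2}.
\end{equation}
By the second identity, the second part contributes $f(\kappa_1)/q-\langle p/\kappa'^2\rangle=\sigma A+B$ to $\Psi_M$. This proves \eqref{eq:PsiM}. If $\kappa_1=\kappa_0$, then $\partial_\sigma D=2p$ and the first identity give $\Psi_\sigma=M\langle\e'-\kappa'^{-2}\rangle=-MA$.

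The formulas \eqref{eq:I} follow from
\[
\Big(\frac n{\kappa'}\Big)'=b+1+\frac{P^2\kappa^2}{\kappa'^2},\qquad \Big(\frac\kappa{\kappa'}\Big)'=-1+\frac{2H-\Lambda\kappa^2}{\kappa'^2}.
\]
Inserting them into the definitions of $B$ and $A$, we get $2P^2B=Px+(b_1+1)\delta$ and
\[
2HA=a-2\Lambda B+(2H-\Lambda\kappa_1^2)\e_1-\kappa_1/q=a-2\Lambda B+(2\sigma+1)\delta .
\]
In the last step we used $2H-\Lambda\kappa^2=2\kappa'^2+\kappa n$. This is \eqref{eq:AB}.
\end{proof}

By \eqref{eq:Jrim}, $J_z<0$ implies $b_1>0$ and $J_r>0$. We use this repeatedly below. For a general standard arc we set $R=\sqrt{M^2-J_z^2}$, in agreement with \eqref{eq:R}.

\begin{lemma}\label{lem:mono}
A standard arc has $\Psi_M>0$ in each of the following cases:
\begin{itemize}
\item[(a)] $\sigma\ge0$, and either $\kappa_1=\kappa_0$ or $J_z<0$;
\item[(b)] $\sigma<0$, $P>1$, $J_z\le-\kappa_*$ and $\Psi=\pi$.
\end{itemize}
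\end{lemma}

\begin{proof}
(a) Here $u>\lambda>0$, so $A,B>0$ by \eqref{eq:AB}. This settles the case $\kappa_1=\kappa_0$. Now let $J_z<0$, and set $c=-q(\sigma I_0-I_2/2)$. By \eqref{eq:PsiM}, we know that $f(\kappa_1)>c$, and we have to show that $f(\kappa_0)>c$. Since $f(\kappa_0)=-J_zJ_r/R^2>0$, we may assume $c>0$.

We have $0<x\le a$ and $0<\Lambda(b_1+1)\le P^2$. So \eqref{eq:I} gives $I_2<0$ and $HI_0>-\kappa_1/q$. Since $H\ge q^2+\kappa_1^2$,
\[
c<\frac{\sigma\kappa_1}H\le\frac{b_1\kappa_1}{q^2+\kappa_1^2}=f(0).
\]
The quadratic polynomial
\[
t\mapsto D(f-c)=(b_1-t\kappa_1)(\kappa_1+tb_1)-c\big((1+t^2)q^2+(\kappa_1+tb_1)^2\big)
\]
is concave, and it is positive at $0$ and $\kappa_1$. Hence it is positive at $\kappa_0$.

(b) Since $\Psi=\pi$, the integral in \eqref{eq:wirt} does not change if we replace $g$ by $\tilde g=g-g(0)\cos\psi$. Clearly $\tilde g(0)=0$.

Next, $\tilde g(\pi/2)=g(\pi/2)>0$. Indeed, on the second part of $V$ we have $p=\kappa^2/2-\sigma>0$. On the first part we have $\tilde g=g_\psi(0)\sin\psi$, and $g_\psi(0)>0$ because $n=J_r/r>0$ at $t=\kappa_0$.

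At $s=a$ we have $b=P-1>0$, $p<\kappa_*^2$ and $D=P^2\kappa_*^2$. Further, $R^2\le M^2-\kappa_*^2=(P-1)^2$. Thus
\[
g(\pi)<\frac{\kappa_*}P<\frac{|J_z|}R=-g(0),
\]
which means $\tilde g(\pi)<0$. So $\tilde g$ has a zero $\psi_*\in(\pi/2,\pi)$.

Now $\tilde g$ vanishes at both ends of $[0,\psi_*]$, which is shorter than $\pi$. It vanishes at one end of $[\psi_*,\pi]$, which is shorter than $\pi/2$. By Wirtinger's inequalities, $\int(\tilde g_\psi^2-\tilde g^2)$ is positive on both intervals.
\end{proof}

\begin{lemma}\label{lem:one}
If $q>0$ for all folds of $\gamma$, then there is only one fold.
\end{lemma}

\begin{proof}
Assume that there are at least two.

\emph{Step 1: two folds are congruent.} Write the midpoint of a fold as $\gamma(a)=\cos\phi\,e_1+\sin\phi\,e_z$ with $\phi\in(0,\pi)$. We call the fold \emph{shallow} if $\phi\le\pi/2$. A fold meets $e_2^\perp$ only in its midpoint. So if it is not shallow, its pocket contains $e_z$. Hence all folds but at most one are shallow. For a shallow fold, $-\kappa_*=J\cdot\gamma(a)=R\cos\phi+J_z\sin\phi$ gives $J_z\le-\kappa_*$. In particular, $J_z<0$.

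If $\sigma\ge0$, then all folds have the same $M$ by Lemmas \ref{lem:standard} and \ref{lem:mono}(a). So they are congruent under rotations about $e_z$, and all are shallow.

If $\sigma<0$, then $\kappa_1>\kappa_0$, since otherwise $J_z=r(\kappa_0^2/2-\sigma)>0$. So $\Sigma$ is finite, and the angles $2\Theta$ add up to $2\pi$. Each of them is less than $\pi$ because $J_r>0$. Thus there are at least three folds, two of which are shallow. The quantities $H$, $P$, $\kappa_*$ increase with $M$. So Lemma \ref{lem:mono}(b) applies to every solution of $\Psi=\pi$ in the closed interval between the values of $M$ of these two folds. There can only be one such solution.

In both cases we have found two shallow folds with the same value $M=M_0$.

\emph{Step 2: a deformation of a shallow fold.} We keep $\sigma$, $\kappa_1$ and the initial frame fixed, and let $M$ vary near $M_0$. Then $J_z$ is fixed too. At $M_0$ we have $N(a)=\cos\phi\,e_z-\sin\phi\,e_1$, so
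\[
c:=-z''(a)=\sin\phi+\kappa_*\cos\phi>0 .
\]
Hence $z'$ has a zero $\hat a(M)$ near $a(M)$ that depends smoothly on $M$. At $\hat a$ the tangent is horizontal, so the frame is described by an angle of rotation $\hat\Theta(M)$ about $e_z$ and an angle $\phi(M)$ as above. Its angular velocity is $\hat\Theta_Me_z-\phi_MT$.

We follow the elastica up to $\hat a$ and add its mirror image in $T(\hat a)^\perp$. This is a $C^2$ arc that is tangent to the rim at both ends and subtends the angle $2\hat\Theta$. It lies in the cap for $M$ near $M_0$. Near its ends, this follows from $z''(0)\ge0$ and $z'''(0)=rq>0$; elsewhere it follows by continuity.

Let $\Phi(M)=\int_0^{\hat a}(\kappa^2/2-\sigma)\,\d s-J_z\hat\Theta$. By \eqref{eq:bdry},
\[
\Phi_M=-\kappa'(\hat a)\,\phi_M ,
\]
which vanishes at $M_0$. We claim that
\begin{equation}\label{eq:Phi}
\Phi_{MM}=-\Psi_M\quad\text{at }M_0 .
\end{equation}
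From $M^2=\kappa_*^2+(\kappa_*^2/2+\sigma)^2$ we get $\partial_M\kappa_*=M/(\kappa_*P)$. At $\hat a$ we have $J_z=\kappa\sin\phi-b\cos\phi$ and $\kappa=-\kappa_*+O(|M-M_0|^2)$. Differentiating at $M_0$, and using $R=\kappa\cos\phi+b\sin\phi$, we find
\[
\phi_M=\frac{c\,\partial_M\kappa_*}R=\frac{cM}{R\kappa_*P}.
\]
For all $M$, we have $J\wedge C(a)=\kappa_*P\,T(a)$. So $T(a)$ is orthogonal to $J$ and has azimuth $\Psi+\pi/2$. Therefore $z'(a)=-(R/M)\sin\Psi$. It follows that $(\hat a-a)_M=R\Psi_M/(cM)$ at $M_0$. Since $\kappa''(a)=\kappa_*P$,
\[
\frac{\d}{\d M}\kappa'(\hat a)=\frac{\kappa_*PR\,\Psi_M}{cM}.
\]
This proves \eqref{eq:Phi}.

\emph{Step 3: the competitor.} We replace the two folds from Step 1 by the arcs from Step 2 with parameters $M_0+t$ and $M_0-t$. In a compact part of the interior of the first arc, we make two further changes. We rotate the point with parameter $s$ about $e_z$ by the angle $y_1\chi(s)$, where $\chi$ passes smoothly from $0$ to $1$. We also add a normal displacement $y_2\varphi$, where $\varphi$ is smooth and $\int\kappa\varphi\ne0$. All other pieces of $\gamma$ are rotated about $e_z$ so that they fit together to a $C^1$ arc in the cap.

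Let $L(t,y)$ be the length of this arc, and let $\Delta(t,y)$ be the angle of the rotation about $e_z$ from its initial to its final frame. At $(t,y)=0$ we have $(L,\Delta)=(2\pi,0)$ and $\partial_t(L,\Delta)=0$, and $\partial_y(L,\Delta)$ is invertible. So there is $y(t)=O(t^2)$ for which the arc is closed and has length $2\pi$.

By \eqref{eq:bdry}, the function $\F-J_z\Delta$ of $(t,y)$ has a critical point at $0$. By \eqref{eq:Phi}, its second derivative in $t$ is $-4\Psi_M$. Hence the closed curves have energy
\[
\E_h(\gamma)-4\Psi_M\,t^2+O(t^3).
\]
They converge to $\gamma$ in $W^{2,2}$ as $t\to0$, and $\Psi_M>0$ by Lemma \ref{lem:mono}. This contradicts local minimality.
\end{proof}

\section{Uniqueness of the single fold}
\label{sec:unique}

From now on $\kappa_1=\kappa_0$. The standard arcs are parametrized by
\[
\mathcal D=\{(\sigma,M):\ M>|\sigma|,\ q^2=M^2-\kappa_0^2-b_1^2>0\}.
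\]
On $\mathcal D$ we define $\Theta=\arg(J_r+iq)\in(0,\pi)$, in accordance with \eqref{eq:R}, and $X=a-r\Theta$. A curve with one fold has length $2a+2r(\pi-\Theta)$. So we have to study the system
\begin{equation}\label{eq:system}
\Psi=\pi,\qquad X=\pi(1-r).
\end{equation}
Since $J_r=r\kappa_0(b_1+1)$, we have $r\,\d\Theta=\e_1(M\,\d M-b_1\,\d\sigma)-\delta\,\d\sigma$. Lemma \ref{lem:der} then gives
\begin{equation}\label{eq:jac}
\begin{pmatrix}X_\sigma&X_M\\ \Psi_\sigma&\Psi_M\end{pmatrix}=\begin{pmatrix}\sigma A-B+\delta&-MA\\-MA&\sigma A+B\end{pmatrix}.
\end{equation}
Let $W$ be the determinant of this matrix, and let
\[
\mathcal Z=\{(\sigma,M)\in\mathcal D:\ \Psi=\pi,\ X\le\pi(1-r)\}.
\]

\begin{lemma}\label{lem:det}
On $\mathcal Z$ we have $P>1$, $x\ge\arctan\big(q/(P\kappa_0)\big)$ and $W<0$.
\end{lemma}

\begin{proof}
On $\mathcal Z$ we have $\pi>a>2\tau\ge\pi/\sqrt P$, so $P>1$.

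Let $\zeta=\arctan(q/(P\kappa_0))$. Along the arc, $\eta=\arg(\kappa'+iP\kappa)$ goes from $\pi/2-\zeta$ to $3\pi/2$. Since $M^2=P^2-2P\lambda+1\ge(P-\lambda)^2$,
\[
\eta'=\frac{b+1}P+\Big(P-\frac{b+1}P\Big)\frac{\kappa'^2}D\le\frac{b+1}P+\frac{M\kappa'^2}D .
\]
Integration gives $\pi+\zeta\le x+\Psi$, that is, $x\ge\zeta$. In particular,
\begin{equation}\label{eq:key}
P\delta=\sin\zeta\cos\zeta\le x\le\ell u-\lambda\delta .
\end{equation}

By \eqref{eq:jac} and \eqref{eq:AB}, $-HW=G^2+HB^2+\delta(\sigma G-HB)$. We insert $H=P^2(1-\lambda^2)$ and $\sigma=P\lambda-1$, and then use \eqref{eq:key}:
\begin{align*}
-\frac{4HW}\ell&=\ell(1-2\lambda u+u^2)-2P\delta(u-\lambda)-2\delta(1-\lambda u)\\
&\ge(\ell-2\delta)(1-u^2)-2\delta(u-\lambda)^2 .
\end{align*}
Now $\delta\le1/(2P)\le\tau/\pi$, so $\ell>7\delta$. The mean of $\cn^2$ over a quarter period is at most $1/2$, because $\cn^2(v)+\cn^2(K-v)\le1$. Hence
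\[
\ell(1-u)\ge(1-\lambda)\tau,\qquad \ell(u-\lambda)\le(1-\lambda)\big(\tfrac32\tau+\delta\big)\le2(1-\lambda)\tau .
\]
Together with $0<u-\lambda<1+u$, this gives $(u-\lambda)^2\le2(1-u^2)$. We conclude that $-4HW/\ell\ge(\ell-6\delta)(1-u^2)>0$.
\end{proof}

\begin{lemma}\label{lem:unique}
The system \eqref{eq:system} has at most one solution in $\mathcal D$.
\end{lemma}

\begin{proof}
Consider the flow in $\mathcal D$ given by
\[
\dot\sigma=\Psi_M=\sigma A+B,\qquad \dot M=-\Psi_\sigma=MA .
\]
It satisfies $\dot\Psi=0$ and $\dot X=W$. By Lemma \ref{lem:det}, a maximal forward orbit that starts in $\mathcal Z$ stays in $\mathcal Z$, and $X$ strictly decreases along it. We claim that $\sigma$ is unbounded from above on such an orbit. Assume the contrary.

Since $(b+1)/P=2\dn^2-1$, we have
\[
0<\arctan\frac q{P\kappa_0}\le x\le\frac{6E-2K}{\sqrt P}\le\frac{3\pi-2K}{\sqrt P}.
\]
So $K<3\pi/2$, and $\lambda\ge\lambda_0$ for some $\lambda_0>-1$. If $P\to\infty$ along a sequence, then $(q/P)^2=1-(\lambda+\kappa_0^2/(2P))^2\to0$. This is impossible, since $\lambda_0\le\lambda=(1+\sigma)/P$. Hence $P$, $\sigma$ and $M$ are bounded. Also, $H=P(1+\lambda)\kappa_*^2/2\ge(1+\lambda_0)\kappa_0^2/2$. So the closure of the orbit is compact, and it can meet $\partial\mathcal D$ only where $q=0$ and $H>0$.

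By \eqref{eq:AB}, the vector field extends continuously to such points, with $\delta=0$, $\kappa_*=\kappa_0$, $b_1=P-1$ and $a=2\tau$. The function $\Psi$ extends with the value $\omega$. So at a point of the closure with $q=0$ we have $\omega=\pi$, and $\Lambda<1$ by Lemma \ref{lem:omega}. At this point $M^2-b_1\sigma=(P-\Lambda)(P+1)$, and therefore
\[
\tfrac12(q^2)^{\displaystyle\cdot}=(M^2-b_1\sigma)A-b_1B=\frac{a\,\big(P+1-u(P-1+2\Lambda)\big)}{2P(1+\lambda)} .
\]
This is positive, since $|u|\le1$ and $-P<\Lambda<1$. Thus $q$ increases along the orbit whenever it is small enough, and so it is bounded away from $0$.

The orbit therefore stays in a compact subset of $\mathcal Z$. It exists for all positive times, and $\dot X$ is bounded above by a negative constant. This contradicts $X>-\pi$ and proves the claim.

Now take two solutions of \eqref{eq:system}. By the claim, their forward orbits attain a common value $\sigma\ge0$. For this $\sigma$, $\Psi$ is strictly increasing in $M$ by Lemma \ref{lem:mono}(a), so the orbits meet. Hence one solution lies on the forward orbit of the other. They have the same value of $X$, so they coincide.
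\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that (ii) does not hold. Then (i) holds by Lemmas \ref{lem:fold} and \ref{lem:one}. In this case $\Sigma$ is a non-degenerate interval, so $\kappa_1=\kappa_0$. By Lemma \ref{lem:standard} and the length constraint, the parameters $(\sigma,M)$ of the fold solve \eqref{eq:system}. They are unique by Lemma \ref{lem:unique}, and they determine $\gamma$ up to symmetries.
\end{proof}

\section{Local minimizers of the limit functional}
\label{sec:limit}

By \cite{O}, the $\Gamma$-limit of $h^{-2}\E_h$ reduces to the following functional of the rescaled height $w\in W^{2,2}(S^1)$:
\[
\bar\E^0(w)=\begin{cases}\int_{S^1}(w''+w)^2\,\d t&\text{if }w\ge1\text{ and }\int_{S^1}(w^2-w'^2)\,\d t=0,\\+\infty&\text{else.}\end{cases}
\]
Its global minimizer was found in \cite{CM98,FM}. The point of the next theorem is that there is no other local minimizer.

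\begin{theorem}\label{thm:limit}
Up to translations of $S^1$, the functional $\bar\E^0$ has exactly one local minimizer of finite energy. It equals $1$ outside an interval $(-\theta,\theta)$, and
\begin{equation}\label{eq:w}
w(t)=\frac1{\alpha^2-1}\Big(\alpha^2\frac{\cos t}{\cos\theta}-\frac{\cos\alpha t}{\cos\alpha\theta}\Big)\quad\text{for }|t|<\theta .
\end{equation}
Here $(\alpha,\theta)$ is the only solution in $(1,\infty)\times(0,\pi/2)$ of
\begin{gather}
k(\alpha,\theta):=\alpha\theta-\arctan(\alpha\tan\theta)=\pi,\label{eq:k}\\
2\theta-2\tan\theta+\theta\tan^2\theta+\frac{\theta\sec^2\theta-\tan\theta}{\alpha^2-1}=2\pi.\label{eq:len}
\end{gather}
\end{theorem}

\begin{proof}
A global minimizer exists by the direct method. Let $w$ be any local minimizer. The function $w''+w$ does not vanish identically on $\{w>1\}$. Otherwise the constraint $\int w(w''+w)=0$ would force $w''+w=0$ almost everywhere, contradicting $w\geq1$. As in Lemma \ref{lem:EL} (see also \cite{O}), $w\in C^{2,1}$ and
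\[
\mathcal Lw:=\Big(\frac{\d^2}{\d t^2}+1\Big)\Big(\frac{\d^2}{\d t^2}+\Lambda\Big)w=\nu
\]
for some $\Lambda\in\R$ and a measure $\nu\ge0$ on $\{w=1\}$. Integration gives $\Lambda\int w=\nu(S^1)$. If $\nu=0$, then $\Lambda=0$ and $w=c_0+c_1\cos(t-t_0)$. The constraint gives $c_0=0$, which is impossible. So $\nu\ne0$, and $\Lambda=\alpha^2$ with $\alpha>0$.

For a component $I$ of $\{w>1\}$, let $\eta_I=(w-1)\mathbf 1_I\in W^{2,2}(S^1)$. Set
\[
Q(\varphi)=\int(\varphi''+\varphi)^2+(\alpha^2-1)(\varphi^2-\varphi'^2)\,\d t .
\]
Let $\varphi$ be a finite linear combination of the $\eta_I$, or have compact support in $\{w>1\}$. If $\int(w''+w)\varphi=0$, then $w+\epsilon\varphi$ becomes admissible after a correction of order $\epsilon^2$ with compact support in $\{w>1\}$. Hence $Q(\varphi)\ge0$. On the other hand,
\[
Q(\eta_I)=\int_I\eta_I\,\mathcal L(w-1)=-\alpha^2\int_I\eta_I<0 .
\]
If there were two components, $Q$ would be negative definite on a two-dimensional space of such functions, which is a contradiction. So we may assume $\{w>1\}=I=(-\theta,\theta)$.

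Since $\int\cos t\,\d\nu=0$, we have $\theta\le\pi/2$. Therefore $w-1$, $w'$ and $w''$ vanish at $\pm\theta$. By Wirtinger's inequality, $\int\eta_I^2\le\int\eta_I'^2$, so $Q(\eta_I)<0$ forces $\alpha>1$. The odd part of $w$ on $I$ is a combination of $\sin t$ and $\sin\alpha t$ that vanishes at $\theta$ together with two derivatives. Hence it is zero. For the even part, the conditions $w(\theta)=1$ and $w''(\theta)=0$ give $\cos\theta\cos\alpha\theta\ne0$ and \eqref{eq:w}. The condition $w'(\theta)=0$ then reads $\tan\alpha\theta=\alpha\tan\theta$, that is, $k(\alpha,\theta)\in\pi\Z$.

On $(1,\infty)\times(0,\pi/2)$ we have
\[
k_\theta=\alpha-\frac{\alpha\sec^2\theta}{1+\alpha^2\tan^2\theta}>0,\qquad k_\alpha=\theta-\frac{\tan\theta}{1+\alpha^2\tan^2\theta}>0,
\]
and $k(\alpha,0)=0$. So $k(\alpha,\theta)\geq\pi$. If the inequality were strict, then $k(\alpha,y)=\pi$ for some $y\in(0,\theta)$. The function
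\[
\varphi(t)=\Big(\frac{\sin\alpha t}{\sin\alpha y}-\frac{\sin t}{\sin y}\Big)\mathbf 1_{(-y,y)}(t)
\]
would be odd, non-zero and in $W^{2,2}$, with $Q(\varphi)=0$. This is impossible by the argument in the proof of Lemma \ref{lem:standard}. Hence \eqref{eq:k} holds. Inserting \eqref{eq:w} into $\int w(w''+w)=0$ gives \eqref{eq:len}.

On the set defined by \eqref{eq:k}, $\alpha$ is a decreasing function of $\theta$. The function $\theta\sec^2\theta-\tan\theta$ is positive and increasing. The derivative of $2\theta-2\tan\theta+\theta\tan^2\theta$ is $\tan\theta\,(2\theta\sec^2\theta-\tan\theta)>0$. So the left hand side of \eqref{eq:len} is strictly increasing in $\theta$ on this set, and $(\alpha,\theta)$ is unique.
\end{proof}

\end{document}
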